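\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\n{\mathfrak{n}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\bS{\mathbf{S}}
\newcommand\ev{\mathrm{ev}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
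\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Local Weyl modules in several variables]{Local Weyl modules in several variables, \\ formal curves, and toroidal limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple Lie algebra of type $ADE$. The local Weyl modules for $\g$-valued maps on a smooth curve are Demazure modules, and they converge to a level one representation of the affine Lie algebra. On a variety of higher dimension no general description of them is known.

We determine the top graded pieces of these modules in every dimension, for all large highest weights. They are the spaces of reparametrization equivariant maps from formal curves to the one-variable Weyl module. This holds at smooth points and at the vertex of an arbitrary cone. At smooth points we deduce an explicit character formula for these pieces, and we prove that the Weyl modules converge to a level one vertex representation of a toroidal Lie algebra. The results apply to twisted multiloop algebras, and more generally to equivariant map algebras with free abelian group actions.
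\end{abstract}

\maketitle \thispagestyle{empty}

\tableofcontents

\section*{Introduction}

Local Weyl modules were introduced in \cite{CP01} as the universal finite-dimensional highest weight modules of a loop algebra. In one variable their structure is now well understood \cite{CP01,CL06,FoL07,Nao12}. When $\g$ is simply laced, the Weyl module $D(\lambda)$ of $\g\otimes\C[t]$ is a Demazure module in a level one representation $L$ of the affine Lie algebra. As $\lambda$ grows, the top graded pieces of $D(\lambda)$ stabilize and one recovers $L$ as a limit \cite{FoL07}.

The definition was extended to arbitrary affine varieties and commutative algebras in \cite{FL04a,CFK10}, and to equivariant map algebras with free abelian group actions in \cite{FKKS12}. On a smooth variety of dimension $d$, these papers reduce all questions of structure to one family, the graded modules $W(\lambda)$ of $\g\otimes\C[x_1,\dots,x_d]$. This family has proved difficult as soon as $d\ge 2$. For $d=2$, $\g=\fsl_{r+1}$ and $\lambda=n\omega_1$, Feigin and Loktev computed $W(\lambda)$ from Haiman's theorem on diagonal coinvariants \cite{Hai02,FL04a}. In \cite{FL04b} they showed that these modules converge to a representation of a toroidal Lie algebra, and they found its character. For $d=3$ a formula for $W(n\omega_1)$ was conjectured in \cite{Lok10}, where no formula is proposed for $d\ge4$. At a node of a curve, the weights $n\omega_1$ were treated in \cite{Kuw06}.

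Our approach is to restrict to curves. Each formal curve $\gamma$ through the origin gives a map $W(\lambda)\to D(\lambda)$. A vector of $W(\lambda)$ therefore defines a $D(\lambda)$-valued function of $\gamma$, and this function is equivariant under changes of the parameter. We prove that, in the top degrees, every equivariant function comes from exactly one vector (see Theorem~\ref{thm:main}). This holds for all simply laced $\g$, all $d$, and all sufficiently large $\lambda$, regular or not.

The resulting character formula is simple. The top degree $n_\lambda$ of $W(\lambda)$ does not depend on $d$. Let $L^0,L^1,\dots$ be the graded pieces of $L$, starting from the highest one. If $n=n_\lambda-j$ and $|\lambda|\ge c(j+1)^2$, where $c$ depends only on $\g$, then
\[
  W(\lambda)[n]\;\cong\;\bigoplus_{\pi}\ \bigoplus_{T}\ L^{\,j-|T|}\otimes \bS_{(n-|\pi|,\,\pi)}(\C^d)
\]
as modules for $\g$ and $\GL_d$. Here $\pi$ runs over partitions, $T$ runs over the semistandard tableaux of shape $\pi$ whose entries have sum $|T|\le j$, and $\bS$ denotes a Schur functor.

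We also show that the modules $W(\lambda)$ converge to the tensor product of $L$ with the ring of functions on a space of formal curves (Theorem~\ref{thm:limit}). This is a level one module for a toroidal Lie algebra, of the kind constructed in \cite{MRY90} and studied in \cite{Kod20,MPS23}. Thus the limit constructions of \cite{FoL07} and \cite{FL04b} extend to all simply laced types and any number of variables. The description by curves remains true at the vertex of any cone, reduced or not (Theorem~\ref{thm:cones}).

The idea of viewing a Weyl module as a space of sections is due to Feigin and Loktev, who suggested in \cite{FL04a} that one should use the punctual Hilbert scheme. Formal curves correspond to its curvilinear part. A related stabilization for the top coefficients of the $q,t$-Catalan numbers was found by Lee and Li \cite{LL11}. Our proofs make no use of the geometry of Hilbert schemes. They rest on Garland's identity \cite{Gar78} and on a version in several variables of the functional model of Feigin and Stoyanovsky \cite{FS94}. The main new step is an analysis of the quadratic relations for $\fsl_2$, which shows that vectors of high degree are concentrated along a single direction in $\C^d$.

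We do not obtain the whole character of $W(\lambda)$. The number of degrees that we describe grows like $|\lambda|^{1/2}$, whereas $n_\lambda$ grows like $|\lambda|^2$. It would be interesting to know the exact stable range. We also leave open the non-simply laced types, and group actions with a stabilizer that acts nontrivially on $\g$.

Section~\ref{sec:background} contains the definitions and the facts we need from the one-variable theory. In Section~\ref{sec:defect} we introduce the defect of a vector and bound the degrees of $W(\lambda)$. The quadratic relations are studied in Section~\ref{sec:quadratic}, and they are used in Section~\ref{sec:lowering} to compare different highest weights. Section~\ref{sec:functional} computes the weight spaces near a very regular highest weight. The main theorems are proved in Section~\ref{sec:top}.

\section{Local Weyl modules and formal curves}\label{sec:background}

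We begin by fixing notation and constructing the map that we will study. Let $\g=\n^-\oplus\h\oplus\n^+$ be a complex simple Lie algebra of type $ADE$ and rank $r$. We denote the simple roots by $\alpha_i$, the fundamental weights by $\omega_i$, their sum by $\rho$, the highest root by $\theta$, and the Chevalley generators by $e_i,h_i,f_i$. The symbols $P,P^+,Q,Q^+$ have their usual meaning, and $\lambda\ge\mu$ means $\lambda-\mu\in Q^+$. Roots have squared length $2$. We put $\lambda_i=(\lambda,\alpha_i)$ and write $i\sim l$ if $(\alpha_i,\alpha_l)=-1$. Since all the numbers $(\omega_i,\omega_l)$ are positive, there is a constant $c_0$ such that
\begin{equation}\label{eq:large}
  \lambda\in P^+,\ |\lambda|>c_0|\mu| \implies (\lambda-\mu,\omega_i)>0\ \text{ for all } i.
\end{equation}
Fix a coset of $Q$ in $P$. All weights of our modules will lie in this coset. Let $\lambda_{\min}$ be its smallest dominant element, which has minimal length, and put
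\[
  n_\lambda=\tfrac12\big(|\lambda|^2-|\lambda_{\min}|^2\big).
\]

Let $E$ be a vector space of dimension $d\ge1$, let $A=\bigoplus_n A_n$ be its symmetric algebra, and let $\fm=\bigoplus_{n>0}A_n$. Let $B=A/I$ for a homogeneous ideal $I\subseteq\fm$. We write $x(a)$ for $x\otimes a$, and $\g[t]$ for $\g\otimes\C[t]$.

\begin{definition}[Local Weyl module]
For $\lambda\in P^+$, let $W_B(\lambda)$ be the $(\g\otimes B)$-module with one generator $w_\lambda$, of weight $\lambda$, and relations
\[
  (\n^+\otimes B)w_\lambda=0,\qquad (\h\otimes\fm)w_\lambda=0,\qquad f_i^{\lambda_i+1}w_\lambda=0 .
\]
We set $W(\lambda)=W_A(\lambda)$ and $D(\lambda)=W_{\C[t]}(\lambda)$.
\end{definition}

These modules are finite-dimensional \cite{FL04a,CFK10}. In a finite-dimensional module, the last relation follows from the others. We grade $W_B(\lambda)$ by placing $w_\lambda$ in degree zero, and we write $M[n]$ for the part of degree $n$ of a graded module $M$. The group $\GL(E)$ acts on $W(\lambda)$, and $W_B(\lambda)=W(\lambda)/(\g\otimes I)W(\lambda)$.

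\begin{remark}\label{rem:ema}
The Lie algebra $\g\otimes\fm$ is generated in degree one and acts nilpotently on $W_B(\lambda)$. So the spaces $W_B(\lambda)[n]$ are the layers of the radical filtration (compare \cite{KN12}).

Suppose that a finite abelian group $\Gamma$ acts on $\g$, and acts freely on an affine scheme $X$ of finite type. The twisting functor of \cite{FKKS12} is an isomorphism of categories. It identifies the local Weyl module of the equivariant map algebra with highest weight $\lambda$ at a point $x$ with the untwisted one. The latter depends only on the completed local ring at $x$. It is a quotient of $W(\lambda)$, with $d$ the embedding dimension, and it equals $W_B(\lambda)$ if that ring is the completion of $B$. A general local Weyl module is a tensor product of such modules.
\end{remark}

Let $L$ be the irreducible integrable highest weight module of level one, for the affinization of $\g$, whose weights lie in our coset.

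\begin{proposition}\label{prop:one-variable}
\begin{enumerate}
\item \cite{FK80} We have $L=\bigoplus_\xi S\big(\h\otimes t^{-1}\C[t^{-1}]\big)v_\xi$, with one Fock module for each $\xi$ in the coset, and $f_i(t^{\xi_i-1})v_\xi=\pm v_{\xi-\alpha_i}$.
\item \cite{FoL07} The assignment $w_\lambda\mapsto v_\lambda$ identifies $D(\lambda)$ with the Demazure module $U(\g[t])v_\lambda$. These submodules increase with $\lambda$ and their union is $L$.
\end{enumerate}
\end{proposition}

Let $L_{\xi,\delta}$ be the part of the Fock module of $v_\xi$ of degree $\delta$ in $t^{-1}$. Then
\begin{equation}\label{eq:fock}
  \sum_\delta \dim L_{\xi,\delta}\,q^\delta=\prod_{k\ge1}(1-q^k)^{-r}.
\end{equation}
The graded pieces of $L$ are the $\g$-modules $L^k=\bigoplus_{n_\xi+\delta=k}L_{\xi,\delta}$.

A \emph{formal curve} in $\Spec B$ is a homomorphism $\gamma:B\to\C[[t]]$ sending $\fm$ into $t\C[[t]]$. Its velocity $\dot\gamma\in E^*$ is the coefficient of $t$ in $\gamma|_E$. Let $\cC_B$ be the scheme of formal curves with $\dot\gamma\ne0$, with its natural and possibly nonreduced structure. The group $G$ of formal changes of the parameter $t$ acts on $\cC_B$. It also acts on $D(\lambda)$, fixing $w_\lambda$. A curve $\gamma$ makes $D(\lambda)$ into a $(\g\otimes B)$-module, and so gives a homomorphism $\gamma_*:W_B(\lambda)\to D(\lambda)$.

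\begin{definition}[Evaluation along curves]
Let $\cJ_B(\lambda)$ be the space of $G$-equivariant morphisms $\cC_B\to D(\lambda)$, graded by the dilations of $\Spec B$. The \emph{evaluation map} is the homomorphism of graded $(\g\otimes B)$-modules
\[
  \ev:W_B(\lambda)\to\cJ_B(\lambda),\qquad \ev(v)(\gamma)=\gamma_*(v).
\]
\end{definition}

The elements of $\cJ_B(\lambda)$ are vector-valued versions of the invariant jet differentials of \cite{Dem97}.

We will often use coordinates. Choose a basis $t,y_1,\dots,y_{d-1}$ of $E$. Then $W(\lambda)$ is also graded by the degree in each $y_l$, and we call the sum of these degrees the \emph{$y$-degree}. The part of $y$-degree zero is $D(\lambda)$. A curve with $\dot\gamma(t)\neq0$ has a unique reparametrization of the form
\begin{equation}\label{eq:slice}
  t\mapsto t,\qquad y_l\mapsto \sum_{k\ge0}c_{l,k}\,t^{k+1}.
\end{equation}
Let $R=\C[c_{l,k}]$, where $c_{l,k}$ has degree $-k$ and has degree one in $y_l$. Through \eqref{eq:slice}, the space $L\otimes R$ is a $(\g\otimes A)$-module. Restriction to the curves \eqref{eq:slice} embeds $\cJ_A(\lambda)$ in $D(\lambda)\otimes R$, because their $G$-orbits are dense in $\cC_A$. Composing with $\ev$, we obtain the homomorphism
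\[
  \eps:W(\lambda)\to D(\lambda)\otimes R\subseteq L\otimes R,\qquad w_\lambda\mapsto v_\lambda\otimes1 .
\]
These maps preserve all the gradings.

\section{The defect}\label{sec:defect}

In this section we replace the degree by a statistic that behaves well when $\lambda$ varies.

\begin{definition}[Defect]
Fix $\lambda\in P^+$ and let $M$ be a graded $(\g\otimes A)$-module. A vector of weight $\xi$ and degree $n$ has \emph{defect}
\[
  \delta=\tfrac12\big(|\lambda|^2-|\xi|^2\big)-n .
\]
We write $M_{\xi,\delta}$ for the space of such vectors, $M_{\xi,\le j}$ for the sum of these spaces over $\delta\le j$, and $M_{\le j}=\bigoplus_\xi M_{\xi,\le j}$.
\end{definition}

On $D(\lambda)\subseteq L$ this agrees with the notation $L_{\xi,\delta}$, and multiplication by $c_{l,k}$ raises the defect by $k$. The Weyl group preserves defects. If $a\in A_n$, then on vectors of weight $\xi$ the operators
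\begin{equation}\label{eq:rules}
  f_i(a),\quad h_i(a),\quad e_i(a)\qquad\text{add}\qquad \xi_i-1-n,\quad -n,\quad -\xi_i-1-n
\end{equation}
to the defect, respectively.

For an $\fsl_2$-triple $e,h,f$ and $a,b\in A$, the Gauss decomposition in $\mathrm{SL}_2$ gives Garland's identity \cite{Gar78} in the following form, with formal variables $u,v$:
\begin{equation}\label{eq:garland}
  \exp e(ub)\,\exp f(va)=\exp f\Big(\frac{va}{1+uvab}\Big)\,\exp h\big(\log(1+uvab)\big)\,\exp e\Big(\frac{ub}{1+uvab}\Big).
\end{equation}

\begin{lemma}\label{lem:span}
Let $M$ be a finite-dimensional graded $(\g\otimes A)$-module. If $\xi_i\ge0$, then
\[
  \big(f_i(A)M\big)_{\xi,\delta}\subseteq f_i(A)\,M_{\xi+\alpha_i,\le\delta}.
\]
\end{lemma}

\begin{proof}
Put $m=\xi_i$ and drop the index $i$. By \eqref{eq:rules}, it suffices to prove
\[
  f(A)M_{\xi+\alpha}=\sum_{n\le m+1}f(A_n)M_{\xi+\alpha}.
\]
Take $b=1$ and the coefficient of $u^{m+1}v^{m+2}$ in \eqref{eq:garland}. This expresses $f(a^{m+2})$ as a multiple of $e^{m+1}f(a)^{m+2}$ plus terms whose leftmost factor is some $f(a^k)$ with $k\le m+1$. Now polarize. For homogeneous $a_1,\dots,a_{m+2}\in\fm$ of total degree $n$, we find
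\[
  f(a_1\cdots a_{m+2})M_{\xi+\alpha}\subseteq e^{m+1}M_{\xi-(m+1)\alpha}+\sum_{n'<n}f(A_{n'})M_{\xi+\alpha}.
\]
The space $M_{\xi-(m+1)\alpha}$ has $h$-weight $-m-2$, so it lies in the sum of the $\fsl_2$-components of highest weight at least $m+2$. Hence the first summand is contained in $fM_{\xi+\alpha}$. Induction on $n$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:principle}
Let $M$ be a finite-dimensional graded $(\g\otimes A)$-module, and suppose that $M=U(\n^-\otimes A)S$ for a graded $\h$-stable subspace $S$. Let $M'$ be a graded $\g$-submodule that contains $S_{\le j}$ and $\big((\g\otimes A)M'\big)_{\le j}$. Then $M'$ contains $M_{\le j}$.
\end{proposition}

\begin{proof}
Otherwise choose $\xi$ maximal with $M_{\xi,\le j}\not\subseteq M'$. The set of such weights is stable under the Weyl group, so $\xi$ is dominant. We have $M=S+\sum_if_i(A)M$. By Lemma~\ref{lem:span} and maximality,
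\[
  M_{\xi,\le j}\subseteq S+\sum_i f_i(A)M_{\xi+\alpha_i,\le j}\subseteq S+(\g\otimes A)M'.
\]
Taking the parts of defect at most $j$ gives a contradiction.
\end{proof}

\begin{corollary}\label{cor:positive}
All defects in $W(\lambda)$ are nonnegative, and the top degree of $W(\lambda)$ is $n_\lambda$. If $\mu\in P^+$ and $v\in W(\lambda)_{\mu,0}$, then $w_\mu\mapsto v$ defines a homomorphism $W(\mu)\to W(\lambda)$ that preserves defects.
\end{corollary}

\begin{proof}
For the first claim, take $S=\C w_\lambda$, $M'=0$ and $j=-1$. It follows that the degrees are at most $n_\lambda$, which is the degree of $v_{\lambda_{\min}}\in D(\lambda)$. By \eqref{eq:rules}, the vector $v$ is killed by $\n^+\otimes A$ and $\h\otimes\fm$.
\end{proof}

In particular, for dominant weights $\mu\le\lambda$, the vector $v_\mu\in D(\lambda)\subseteq W(\lambda)$ gives a homomorphism
\begin{equation}\label{eq:iota}
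  \iota:W(\mu)\to W(\lambda),\qquad\text{with}\quad \eps\circ\iota=\eps .
\end{equation}
These maps form a direct system.

\section{Quadratic relations in rank one}\label{sec:quadratic}

Throughout this section $\g=\fsl_2$, and $w$ is the generator of the Weyl module $W(n)$ of highest weight $n$. A vector of weight $n-2k$ and defect $\delta$ has degree $k(n-k)-\delta$. In particular, $f(A_p)w=0$ for $p\ge n$.

For $a\in A$ and $u\in[0,1]$, put $\langle a\rangle=u\,(a\otimes1)+(1-u)(1\otimes a)$. Let $\cI_n$ be the ideal of $A\otimes A$ generated by the elements
\begin{equation}\label{eq:integrals}
  \int_0^1\langle a_1\rangle\cdots\langle a_m\rangle\,du,\qquad m\ge n-1,\quad a_1,\dots,a_m\in\fm .
\end{equation}

\begin{lemma}\label{lem:ideal}
The map $A\otimes A\to W(n)$, $a\otimes b\mapsto f(a)f(b)w$, vanishes on $\cI_n$.
\end{lemma}

\begin{proof}
Let $b\in\fm$ and $m\ge n-1$. Apply \eqref{eq:garland} with $a=1$ to $w$, and take the coefficient of $u^mv^{m+2}$. Since $f^{m+2}w=0$, our map kills
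\[
  \sum_{k=0}^m b^k\otimes b^{m-k}=(m+1)\int_0^1\langle b\rangle^m\,du .
\]
By polarization it kills the symmetric tensors \eqref{eq:integrals}. The action of $h(b)$ shows that its kernel is stable under multiplication by $b\otimes1+1\otimes b$, and so by all symmetric tensors. Finally, the map takes the same value on a tensor and on its symmetrization.
\end{proof}

\begin{proposition}\label{prop:quadratic}
\begin{enumerate}
\item\label{item:straighten} If $p-1\le q\le p$ and $3(p+q)\ge4n$, then
\[
  f(A_p)f(A_q)w\subseteq\sum_{k>0}f(A_{p+k})f(A_{q-k})w .
\]
\item\label{item:cartan} If $n\ge6$, then the map $A_{n-1}\otimes A_{n-3}\to W(n)$, $a\otimes b\mapsto f(a)f(b)w$, factors through the multiplication map to $A_{2n-4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $3\ell\ge4n$, and consider a surjection of $\GL(E)$-modules from $W(n)_{n-4}[\ell]$ to an irreducible module. By Pieri's rule, the target is $\bS_{(\ell-s,s)}(E)$ for some $s\le\ell/2$. Taking the coefficient of its highest weight vector gives a nonzero symmetric functional $\Psi$ on the part of $A\otimes A$ of degree $\ell-s$ in $t$ and degree $s$ in $y=y_1$. (If $s=0$, the variable $y$ is not needed.)

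The functional $\Psi$ vanishes on $\cI_n$ and on the image of $y\,\partial/\partial t$. For $p+q=\ell$, it vanishes on $A_p\otimes A_q$ unless $p,q\ge s$. In that case, vanishing on the image of $y\,\partial/\partial t$ forces
\[
  \Psi\big(t^{p-k}y^k\otimes t^{q-s+k}y^{s-k}\big)=\kappa_p\,(-1)^k\,(p-k)!\,(q-s+k)!\qquad(0\le k\le s)
\]
for a constant $\kappa_p$. By symmetry, $\kappa_q=(-1)^s\kappa_p$. Define the nonzero polynomial
\[
  \kappa(u)=\sum_{s\le p\le\ell-s}\kappa_p\,u^p(1-u)^{\ell-p},\qquad\text{so that}\quad \kappa(1-u)=(-1)^s\kappa(u).
\]
The binomial theorem gives
\[
  \Psi\big(\langle t\rangle^{\ell-s}\,(y^k\otimes y^{s-k})\big)=(\ell-s)!\;\kappa(u)\,\Big(\frac{-1}{u}\Big)^{k}\Big(\frac1{1-u}\Big)^{s-k}.
\]
Under the substitution $y\otimes1\mapsto-1/u$, $1\otimes y\mapsto1/(1-u)$, we have
\[
  \langle y^2\rangle\mapsto\frac1{u(1-u)},\qquad y\otimes1+1\otimes y\mapsto\frac{2u-1}{u(1-u)} .
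\]
Let $0\le b\le\min(s,2)$ with $b\equiv s\pmod 2$. Since $\ell-(s+b)/2\ge 3\ell/4-1\ge n-1$, the element
\[
  (y\otimes1+1\otimes y)^b\int_0^1\langle t\rangle^{\ell-s}\langle y^2\rangle^{(s-b)/2}\,du
\]
lies in $\cI_n$. Therefore
\begin{equation}\label{eq:orthogonal}
  \int_0^1\kappa(u)\,(2u-1)^b\,\big(u(1-u)\big)^{-(s+b)/2}\,du=0 .
\end{equation}

If \eqref{item:straighten} fails, we can choose $\Psi$, with $\ell=p+q$, so that only $\kappa_p$ and $\kappa_q$ are nonzero. Then $\kappa$ is a multiple of $(u(1-u))^q(2u-1)^b$, where $b\in\{0,1\}$ has the parity of $s$. This contradicts \eqref{eq:orthogonal}.

For \eqref{item:cartan}, take $\ell=2n-4$. We must show that $s=0$. Since $f(A_p)w=0$ for $p\ge n$, we have $\kappa=(u(1-u))^{n-3}\,g(u)$ with $\deg g\le2$. If $s$ is odd, then $g$ is a multiple of $2u-1$, which contradicts \eqref{eq:orthogonal} for $b=1$. If $s\ge2$ is even, then $g$ is a linear combination of $u(1-u)$ and $(2u-1)^2$. By \eqref{eq:orthogonal} for $b=0$ and $b=2$, it is orthogonal to both with respect to the positive weight $(u(1-u))^{n-4-s/2}$. So $g=0$, again a contradiction.
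\end{proof}

\begin{corollary}\label{cor:sl2}
If $n\ge9j+3$, then $W(n)_{n-2(j+1),\le j}\subseteq f(A)^j\,f(A_{n-1})w$.
\end{corollary}

\begin{proof}
Let $k=j+1$. The space in question is the sum of the spaces $f(A_{p_1})\cdots f(A_{p_k})w$ with $p_1\ge\dots\ge p_k$ and $\sum p_a\ge k(n-k)-j$. If such a space is nonzero, Corollary~\ref{cor:positive} gives $p_1\le n-1$ and $p_1+\dots+p_{k-1}\le(k-1)(n-k+1)$. Hence $p_k\ge n-3j-1\ge2n/3$.

So Proposition~\ref{prop:quadratic}\eqref{item:straighten} applies whenever $p_a-p_{a+1}\le1$. It preserves $\sum p_a$ and increases $\sum p_a^2$. We may therefore assume that $p_a-p_{a+1}\ge2$ for all $a$. If $p_1\le n-2$, then $\sum p_a\le k(n-k)-k$, which is too small. Thus $p_1=n-1$.
\end{proof}

\section{Lowering the highest weight}\label{sec:lowering}

We return to general $\g$, and show that vectors of small defect come from Weyl modules of smaller highest weight. Fix $j\ge0$ and put $N=9j+6$.

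\begin{proposition}\label{prop:step}
Let $\lambda,\xi\in P^+$, and suppose that $\lambda_i\ge N$ and $(\lambda-\xi,\omega_i)>j$. Then $W(\lambda)_{\xi,\le j}$ lies in the submodule generated by $f_i(A_{\lambda_i-1})w_\lambda$.
\end{proposition}

\begin{proof}
Let $M$ be the quotient of $W(\lambda)$ by this submodule. Let $\Xi$ be the set of weights $\nu$ with $M_{\nu,\le j}\ne0$. It is stable under the Weyl group. We call $(\lambda-\nu,\omega_i)$ the depth of $\nu$.

We first show that no element of $\Xi$ has depth $j+1$. Otherwise, let $\nu$ be maximal among such elements, so that $\nu_l\ge0$ for $l\ne i$. Let $\operatorname{pr}$ be the projection of $M$ onto $M_{\nu,\le j}$. We claim that
\begin{equation}\label{eq:levi}
  \operatorname{pr}\big(f_i(A)^mf_l(A)M\big)=0\qquad\text{for all } m\ge0 \text{ and } l\ne i .
\end{equation}
For $m=0$ this follows from Lemma~\ref{lem:span} and the maximality of $\nu$. For the inductive step, use
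\[
  f_i(a)f_l(b)=f_l(b)f_i(a)-f_l(ab)f_i+f_i\,f_l(ab).
\]
The first two terms are covered by the induction hypothesis. In the third we move $f_i$ to the far left, and it remains to see that $\operatorname{pr}(f_iM)=0$. By \eqref{eq:rules}, the defects in $f_iM_{\nu+\alpha_i}$ are at least $\nu_i+1$, and $\nu_i\ge\lambda_i-2(j+1)\ge j$. This proves \eqref{eq:levi}.

It follows that $M_{\nu,\le j}$ is contained in $f_i(A)^{j+1}w_\lambda$. By Corollary~\ref{cor:sl2} it is zero, a contradiction.

Now suppose that $\Xi$ contains a dominant weight of depth greater than $j$, and let $\xi$ be a maximal one. Its depth is at least $j+2$. By Lemma~\ref{lem:span}, $\xi+\alpha_l\in\Xi$ for some $l$. Choose a positive root $\alpha$ that is maximal such that $\xi+\alpha$ lies in $\Xi$ and has depth greater than $j$. This depth is again at least $j+2$. By the choice of $\xi$, the weight $\xi+\alpha$ is not dominant. Hence $\xi_m=0$ and $(\alpha,\alpha_m)=-1$ for some $m$. Reflecting in $\alpha_m$ gives $\xi+\alpha+\alpha_m\in\Xi$, contrary to the choice of $\alpha$.
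\end{proof}

\begin{definition}[Path]
A \emph{path} from $\lambda\in P^+$ to $\mu$ is a sequence $\lambda=\nu^0,\nu^1,\dots,\nu^k=\mu$ with
\[
  \nu^a=\nu^{a-1}-\alpha_{i_a}\quad\text{and}\quad(\nu^{a-1},\alpha_{i_a})\ge N .
\]
We put $m_a=(\nu^{a-1},\alpha_{i_a})-1$.
\end{definition}

All the weights on a path are dominant, $\sum m_a=n_\lambda-n_\mu$, and the vectors
\begin{equation}\label{eq:path-vector}
  f_{i_k}(g_k)\cdots f_{i_1}(g_1)w_\lambda,\qquad g_a\in A_{m_a},
\end{equation}
have defect zero.

\begin{proposition}\label{prop:descent}
Let $\lambda,\mu,\xi\in P^+$. Suppose that $\lambda\ge\mu$, and that $\mu_i\ge N$ and $(\mu-\xi,\omega_i)\ge j$ for all $i$. Then there is a path from $\lambda$ to $\mu$, and every such path has the following properties.
\begin{enumerate}
\item\label{item:generate} The submodule generated by the vectors \eqref{eq:path-vector} contains $W(\lambda)_{\xi,\le j}$.
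\item\label{item:zeta} If $(\lambda-\mu,\omega_i)>0$ for all $i$, then the vector \eqref{eq:path-vector} equals $\zeta(g_1\cdots g_k)$ for a $\GL(E)$-equivariant linear map
\[
  \zeta:A_{n_\lambda-n_\mu}\to W(\lambda)_{\mu,0}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
If $\lambda\ne\mu$, then some $\alpha_i$ occurring in $\lambda-\mu$ satisfies $(\lambda-\mu,\alpha_i)>0$. Thus $\lambda_i>N$ and $\lambda-\alpha_i\ge\mu$, and a path exists by induction. Part~\eqref{item:generate} follows by applying Proposition~\ref{prop:step} and Corollary~\ref{cor:positive} at each step.

For \eqref{item:zeta}, regard \eqref{eq:path-vector} as a linear function on $E^{\otimes m_1}\otimes\dots\otimes E^{\otimes m_k}$. We must show that it is symmetric in all the factors $E$. Consider two consecutive steps $f_l(g')f_i(g)v$, where $v$ has dominant weight $\nu$ and defect zero. If $l=i$, the result depends only on $gg'$ by Proposition~\ref{prop:quadratic}\eqref{item:cartan}. If $l\sim i$, then $g'$ has degree $\nu_l$, so $f_l(g')v=0$. The result is then $[f_l,f_i](gg')v$, which again depends only on $gg'$. In all other cases the two steps commute, and exchanging them gives another path.

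Order the steps by the transitive closure of the relation ``$a<b$ and $(\alpha_{i_a},\alpha_{i_b})\ne0$''. If $b$ covers $a$, the two steps can be made consecutive by exchanges of the above kind. So our function is symmetric in the factors of $E^{\otimes m_a}\otimes E^{\otimes m_b}$. Every simple root occurs in the path and the Dynkin diagram is connected, so the Hasse diagram of this order is connected. These symmetries therefore generate the whole symmetric group.
\end{proof}

\begin{corollary}\label{cor:demazure}
If $\mu,\xi\in P^+$ satisfy $\mu_i\ge N$ and $(\mu-\xi,\omega_i)\ge j$ for all $i$, then $D(\mu)_{\xi,\le j}=L_{\xi,\le j}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:descent}\eqref{item:generate} with $d=1$, we have $D(\lambda)_{\xi,\le j}\subseteq D(\mu)$ for every dominant $\lambda\ge\mu$. Now use Proposition~\ref{prop:one-variable}.
\end{proof}

\section{A functional model}\label{sec:functional}

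In this section we prove that $\eps$ is bijective in a range of weights close to a very regular highest weight. As in \cite{FS94}, we encode linear functionals by symmetric polynomials.

\begin{proposition}\label{prop:functional}
Let $j,s\ge0$. Let $\beta=\sum k_i\alpha_i$ with all $k_i\ge j+2$, and put $k=\sum k_i$. Suppose that $\lambda_i\ge(j+7)k+s$ for all $i$. Then $\eps:W(\lambda)\to D(\lambda)\otimes R$ is bijective in weight $\lambda-\beta$, defect at most $j$, and $y$-degree at most $s$.
\end{proposition}

\begin{proof}
Put $\xi=\lambda-\beta$ and fix $\delta\le j$. Let $\Phi$ be a linear functional on $W(\lambda)$ that is supported in weight $\xi$, defect $\delta$, and $y$-degree at most $s$.

\emph{Step 1: the generating function.} Give each $a\in\{1,\dots,k\}$ a color $i_a$, using the color $i$ exactly $k_i$ times. In this proof, $t_a$ and $\mathbf y_a$ denote the variable $t$ and the vector $(y_1,\dots,y_{d-1})$ in the $a$-th factor of $A^{\otimes k}$. An ordering $\sigma$ of $\{1,\dots,k\}$ gives a functional
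\[
  \Phi_\sigma(g_1\otimes\dots\otimes g_k)=\Phi\big(f_{i_{\sigma(k)}}(g_{\sigma(k)})\cdots f_{i_{\sigma(1)}}(g_{\sigma(1)})w_\lambda\big)
\]
on $A^{\otimes k}$. Let $\Pi$ be the product of the $t_a-t_b$ over all pairs with $i_a\sim i_b$ and $i_a<i_b$. Since $[f_i(g),f_l(g')]$ depends only on $gg'$, the functional $\tilde\Phi(g)=\Phi_\sigma(\Pi g)$ is independent of $\sigma$. It is invariant under the permutations that preserve colors.

Write $\mathbf y_a=t_a\mathbf u_a$, and suppose that $\tilde\Phi$ is nonzero on the monomial $\prod t_a^{m_a}\mathbf u_a^{\mathbf b_a}$. Let the $a$-th operator act first, and then let it act last. Since defects are nonnegative, \eqref{eq:rules} gives $m_a\le\lambda_{i_a}-1$ and $m_a+\sum_{l\sim i_a}k_l\ge\xi_{i_a}+1-\delta$. Hence
\begin{equation}\label{eq:window}
  \lambda_{i_a}-2k-j<m_a<\lambda_{i_a}.
\end{equation}
The lower bound is larger than $s+j$. Extend $\tilde\Phi$ by zero to the remaining monomials of $\C[t_a^{\pm1},\mathbf y_a]$, and define the polynomial
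\[
  F(z,\mathbf p)=\sum\tilde\Phi\Big(\prod_a t_a^{m_a}\mathbf u_a^{\mathbf b_a}\Big)\prod_a z_a^{\lambda_{i_a}-1-m_a}\,\frac{\mathbf p_a^{\mathbf b_a}}{\mathbf b_a!}.
\]
It is homogeneous of degree $\delta+\sum k_i(k_i-1)$ in $z$. Multiplication by $t_a$ and by $\mathbf u_a$ correspond to the operators $z_a$ and $\partial_a=\partial/\partial\mathbf p_a$ on $F$.

\emph{Step 2: $F$ determines $\Phi$.} Suppose $\Phi\ne0$. All the weights between $\xi$ and $\lambda$ are dominant. So by Lemma~\ref{lem:span} there are an ordering $\sigma$ and a monomial $g$ with $\Phi_\sigma(g)\ne0$ whose $k$ partial products all have defect at most $j$. Keep $\sigma$, and replace $g$ by a monomial with $\Phi_\sigma(g)\ne0$ for which the sum of these $k$ defects is least. Each defect then lies between $0$ and $kj$. By \eqref{eq:rules}, the $a$-th factor of $g$ has degree at least $\lambda_{i_a}-2k-kj\ge s+k$. Thus $g$ is divisible by $(t_1\cdots t_k)^k$.

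Let $\Pi_0$ be the monomial obtained by choosing, in each factor of $\Pi$, the variable that acts later. Replacing $\Pi_0$ by any other monomial of $\Pi$ moves degree to earlier operators, and so lowers the sum of the defects. Therefore $\tilde\Phi(g/\Pi_0)=\pm\Phi_\sigma(g)\neq0$.

\emph{Step 3: equal colors.} Let $a\ne b$ and $i_a=i_b=i$. We identify these two factors with $A\otimes A$ and let them act first. By Lemma~\ref{lem:ideal}, $\tilde\Phi$ vanishes on the ideal generated by $\cI_{\lambda_i}$. We have $u(\mathbf y_a-\mathbf y_b)=\langle\mathbf y\rangle-\mathbf y_b$. So, for every multi-index $\mathbf e$, this ideal contains
\[
  (\mathbf y_a-\mathbf y_b)^{\mathbf e}\int_0^1\langle t\rangle^m u^{\ell}\,du\qquad(m\ge\lambda_i-1,\ 0\le\ell\le|\mathbf e|).
\]
The integral is a nonzero multiple of $\sum_{n=0}^m(n+1)\cdots(n+\ell)\,t_a^nt_b^{m-n}$. It follows that
\[
  \sum_{n\in\Z}n^\ell\,\tilde\Phi\big(t_a^nt_b^{m-n}(\mathbf y_a-\mathbf y_b)^{\mathbf e}g\big)=0\qquad(0\le\ell\le|\mathbf e|)
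\]
for every monomial $g$ in the $\mathbf y$'s and the other $t^{\pm1}$'s. This also holds for $m<\lambda_i-1$. Indeed, every term then vanishes by \eqref{eq:window}, because $\lambda_i+s\le2(\lambda_i-2k-j)$.

Thus $(z_a\partial_a-z_b\partial_b)^{\mathbf e}F$ is divisible by $(z_a-z_b)^{|\mathbf e|+1}$ for all $\mathbf e$. Since
\[
  z_a(\partial_a-\partial_b)=(z_a\partial_a-z_b\partial_b)-(z_a-z_b)\partial_b,
\]
the same is true of $(\partial_a-\partial_b)^{\mathbf e}F$. Expand $F=\sum_{\mathbf e}(\mathbf p_a-\mathbf p_b)^{\mathbf e}F_{\mathbf e}$, where $F_{\mathbf e}$ depends on $\mathbf p_a$ and $\mathbf p_b$ only through their sum. Then $F_{\mathbf e}$ is divisible by $(z_a-z_b)^{|\mathbf e|+1}$, and exchanging $z_a$ with $z_b$ multiplies it by $(-1)^{|\mathbf e|}$. So it is divisible by $(z_a-z_b)^{|\mathbf e|+2}$. We conclude that
\[
  F=\phi\prod_{a<b,\ i_a=i_b}(z_a-z_b)^2,
\]
where $\phi$ has degree $\delta$ in $z$. For each pair $a,b$ of equal color, $\phi$ is a polynomial in $z$, $\mathbf p_a+\mathbf p_b$, $(z_a-z_b)(\mathbf p_a-\mathbf p_b)$ and the other $\mathbf p$'s.

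Define
\[
  P^i_n=\sum_{i_a=i}z_a^n,\qquad \mathbf q^i_n=\sum_{i_a=i}z_a^n\,\mathbf p_a .
\]
By inverting Vandermonde matrices, we can write $\phi$ uniquely as a polynomial in the $\mathbf q^i_n$ with $0\le n<k_i$. Its coefficients are rational in $z$, with poles only on hyperplanes $z_a=z_b$ with $i_a=i_b$. At the generic point of such a hyperplane, the $\mathbf q^{i_a}_n$ are related to $\mathbf p_a+\mathbf p_b$, $(z_a-z_b)(\mathbf p_a-\mathbf p_b)$ and the other $\mathbf p$'s of that color by a confluent Vandermonde matrix, which is invertible. So there are no poles. The coefficients are symmetric in the variables of each color. Since $\delta\le j$, it follows that $\phi$ is a polynomial in the $P^i_n$ with $1\le n\le j$ and the $\mathbf q^i_n$ with $0\le n\le j$.

\emph{Step 4: adjacent colors.} Let $i_a=i$ and $i_b=l$, with $i\sim l$ and $i<l$. In the definition of $\tilde\Phi$, replace the factor $t_a-t_b$ of $\Pi$ by a component $\eta$ of $\mathbf y_a-\mathbf y_b$. The resulting functional $\tilde\Phi'$ is also independent of $\sigma$, and so it satisfies \eqref{eq:window}. We have $\tilde\Phi(\eta g)=\tilde\Phi'((t_a-t_b)g)$ for $g\in A^{\otimes k}$. By \eqref{eq:window}, both sides vanish on the other Laurent monomials. Hence $(z_a\partial_a-z_b\partial_b)F$ is divisible by $z_a-z_b$. This says that
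\[
  \sum_{n=0}^j z_a^n\Big(\frac{\partial\phi}{\partial\mathbf q^i_n}-\frac{\partial\phi}{\partial\mathbf q^l_n}\Big)=0\qquad\text{on the hyperplane } z_a=z_b .
\]
Each color has at least $j+1$ indices other than $a$ and $b$. So $z_a$, the $P$'s and the components of the $\mathbf q$'s listed above are algebraically independent on this hyperplane, and every bracket vanishes. As the Dynkin diagram is connected, $\phi$ lies in the polynomial ring
\[
  \Lambda=\C\big[P^i_n\ (1\le n\le j),\ \mathbf q_n\ (0\le n\le j)\big],\qquad\text{where}\quad\mathbf q_n=\sum_i\mathbf q^i_n .
\]

\emph{Step 5: comparison with curves.} We have constructed an injective map $\Phi\mapsto\phi$ into the part of $\Lambda$ of degree $\delta$ in $z$ and degree at most $s$ in $\mathbf p$. For $d=1$ this map is bijective, by Corollary~\ref{cor:demazure} and \eqref{eq:fock}.

Now let $\Phi=(\Phi^0\otimes\chi)\circ\eps$, where $\Phi^0$ is a functional on $D(\lambda)$ with polynomial $\phi^0$, and $\chi$ extracts the coefficient of a monomial in $R$. By \eqref{eq:slice}, $\mathbf u$ acts as $\sum_n\mathbf c_nt^n$, where $\mathbf c_n=(c_{1,n},\dots,c_{d-1,n})$. Therefore
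\[
  \phi=\phi^0\cdot\chi\Big(\exp\sum_n\mathbf c_n\cdot\mathbf q_n\Big).
\]
The last factor is a nonzero multiple of the corresponding monomial in the $\mathbf q_n$. So the transpose of $\eps$, followed by the injection $\Phi\mapsto\phi$, is a bijection onto the given part of $\Lambda$. Hence the transpose of $\eps$ is bijective.
\end{proof}

\section{The top of a local Weyl module}\label{sec:top}

We now pass from the weights of Section~\ref{sec:functional} to an arbitrary fixed weight, and then remove the bound on the $y$-degree.

\begin{proposition}\label{prop:bounded}
There is a constant $c_1$, depending only on $\g$, with the following property. If $\lambda,\xi\in P^+$ and $|\lambda|\ge c_1\big(|\xi|+(j+1)^2+s\big)$, then $\eps:W(\lambda)\to L\otimes R$ is bijective in weight $\xi$, defect at most $j$, and $y$-degree at most $s$.
\end{proposition}

\begin{proof}
Throughout the proof we work modulo the submodules of $y$-degree greater than $s$. Let $\beta=2(j+2)\rho$, let $k$ be the height of $\beta+\theta$, and put
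\[
  \mu=\xi+2\big((j+7)k+s\big)\rho,\qquad \nu=\mu+\beta .
\]
The pair $\mu,\xi$ satisfies the hypotheses of Proposition~\ref{prop:descent}. By \eqref{eq:large}, we can choose $c_1$ so that $\lambda\ge\nu$.

Suppose first that $\lambda=\nu$. By Proposition~\ref{prop:functional}, $\eps$ maps $W(\nu)_{\le j}$ bijectively to $(D(\nu)\otimes R)_{\le j}$ in weight $\mu$, and in weight $\mu-\alpha$ for each positive root $\alpha$. Let $R_{\le j}$ be the part of $R$ of degree at least $-j$, and let $\Omega\subseteq W(\nu)_{\mu,\le j}$ be the preimage of $v_\mu\otimes R_{\le j}$. The space $\Omega$ is killed by $\n^+\otimes A$ by \eqref{eq:rules}. It is killed by $\h\otimes\fm$ because $\eps(\Omega)$ is. Hence $M'=U(\g[t])\Omega$ is a quotient of $D(\mu)\otimes\Omega$, and so
\begin{equation}\label{eq:M'}
  \eps:M'\to D(\mu)\otimes R_{\le j}\quad\text{is an isomorphism.}
\end{equation}

Consider the $\g[t]$-module $M''=M'+(\g\otimes A)M'$. It is generated by $S=\Omega+(\g\otimes A)\Omega$. This space is stable under $(\h\oplus\n^+)\otimes\C[t]$, so $M''=U(\n^-\otimes\C[t])S$. The weights of $S$ are among $\mu$ and the $\mu-\alpha$, and $\eps(S)\subseteq D(\mu)\otimes R$. By \eqref{eq:M'} and the injectivity of $\eps$ in these weights, $S_{\le j}\subseteq M'$. Proposition~\ref{prop:principle}, applied to $\g[t]$, now gives $M''_{\le j}\subseteq M'$.

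We can therefore apply Proposition~\ref{prop:principle} a second time, to the $(\g\otimes A)$-module $M$ generated by $\Omega$. It gives $M_{\le j}\subseteq M'$. Since $\Omega$ contains $W(\nu)_{\mu,0}$, Proposition~\ref{prop:descent}\eqref{item:generate} shows that $W(\nu)_{\xi,\le j}\subseteq M$. Thus $W(\nu)_{\xi,\le j}=M'_{\xi,\le j}$. The result for $\lambda=\nu$ follows from \eqref{eq:M'} and Corollary~\ref{cor:demazure}.

For general $\lambda\ge\nu$, choose a path from $\lambda$ to $\mu$ that passes through $\nu$. By Proposition~\ref{prop:descent}, $W(\lambda)_{\xi,\le j}$ lies in the submodule generated by the vectors $\zeta(g)$, where $g$ is a monomial of degree $n_\lambda-n_\mu$ and $y$-degree at most $s$. Since $n_\nu-n_\mu\ge s$, each such $g$ is divisible by $t^{n_\lambda-n_\nu}$. So in \eqref{eq:path-vector} we may use powers of $t$ for all the steps from $\lambda$ to $\nu$, and these steps produce $\pm v_\nu$. Hence the map $\iota:W(\nu)\to W(\lambda)$ of \eqref{eq:iota} is surjective in weight $\xi$ and defect at most $j$. As $\eps\circ\iota$ is bijective there, so is $\eps$.
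\end{proof}

For a semistandard tableau $T$ with positive integer entries, let $|T|$ be the sum of its entries. We allow the empty tableau.

\begin{theorem}\label{thm:main}
There is a constant $c$, depending only on $\g$, such that the following statements hold for every $d$ whenever $\lambda\in P^+$, $j\ge0$, $|\lambda|\ge c(j+1)^2$ and $n=n_\lambda-j$.
\begin{enumerate}
\item\label{item:iso} The map $\ev:W(\lambda)[n]\to\cJ_A(\lambda)[n]$ is an isomorphism.
\item\label{item:char} As modules for $\g$ and $\GL(E)$,
\[
  W(\lambda)[n]\cong\bigoplus_\pi\ \bigoplus_{T}\ L^{\,j-|T|}\otimes\bS_{(n-|\pi|,\,\pi)}(E),
\]
where $T$ runs over the semistandard tableaux of shape $\pi$ with $|T|\le j$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to consider one dominant weight $\xi$ at a time. In degree $n$ its defect is $\delta=j-n_\xi$. We may assume $\delta\ge0$, since otherwise all the weight spaces involved are zero. Put $\mu=\xi+2N\rho$, with $N=9j+6$, and $s=n_\mu-n_\xi$. Then $s\ge j$, and $|\xi|$, $|\mu|$ and $s$ are bounded by constant multiples of $(j+1)^2$. So for a suitable $c$, Proposition~\ref{prop:bounded} and both parts of Proposition~\ref{prop:descent} apply, and $n\ge2s$.

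By Proposition~\ref{prop:descent} and Corollary~\ref{cor:positive}, $W(\lambda)_{\xi,\delta}$ is a quotient of the $\GL(E)$-module $A_{n_\lambda-n_\mu}\otimes W(\mu)_{\xi,\delta}$. The second factor has degree at most $s$. By Pieri's rule, every irreducible constituent of $W(\lambda)_{\xi,\delta}$ has the form
\begin{equation}\label{eq:types}
  \bS_{(n-|\pi|,\,\pi)}(E)\qquad\text{with } |\pi|\le s .
\end{equation}

Part~\eqref{item:iso} is trivial for $d=1$, so let $d\ge2$. An element of $\cJ_A(\lambda)_{\xi,\delta}$ then extends across the locus $\dot\gamma=0$, and is a polynomial of degree $n$ in the Taylor coefficients of $\gamma|_E$. Give the coefficients of $t^k$ the weight $k$. By equivariance under rescaling of $t$, the component with values in $D(\lambda)[n']$ has weight $n'$, and $n'\le n+\delta$. So in each monomial all but at most $\delta$ of the factors are coordinates of $\dot\gamma$. It follows that the constituents of $\cJ_A(\lambda)_{\xi,\delta}$ also have the form \eqref{eq:types}.

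Thus the highest weight vectors of both $\GL(E)$-modules have $y$-degree at most $s$. In these $y$-degrees, the composition of $\ev$ with the embedding $\cJ_A(\lambda)\hookrightarrow L\otimes R$ is bijective by Proposition~\ref{prop:bounded}. Hence $\ev$ is bijective on highest weight vectors, which proves \eqref{item:iso}.

For \eqref{item:char}, let $m_\pi$ be the multiplicity of \eqref{eq:types} in $W(\lambda)_{\xi,\delta}$, where $\pi$ has fewer than $d$ rows. Since $n-|\pi|\ge s$, the branching rule and Pieri's rule give the congruence of Schur polynomials
\[
  s_{(n-|\pi|,\,\pi)}(1,y)\equiv s_\pi(y)\prod_l(1-y_l)^{-1}
\]
modulo terms of degree greater than $s$. We compare this with the character of $L\otimes R$, using Proposition~\ref{prop:bounded}, and cancel the factor $\prod_l(1-y_l)^{-1}$ that comes from the $c_{l,0}$. We find that $\sum_\pi m_\pi s_\pi(y)$ is congruent to the coefficient of $q^\delta$ in
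\[
  \prod_{k\ge1}\frac1{(1-q^k)^r}\ \prod_{k\ge1}\prod_{l=1}^{d-1}\frac1{1-q^ky_l}.
\]
Both polynomials have degree at most $s$, so they are equal. By Cauchy's identity, the double product is $\sum_\pi s_\pi(y)\sum_Tq^{|T|}$. Together with \eqref{eq:fock}, this shows that the two sides of \eqref{item:char} have the same character.
\end{proof}

\begin{example}[The first three layers]
Let $\lambda\in Q$ be large, so that $L^0=\C$ and $L^1=\g$. For $n=n_\lambda$, $n_\lambda-1$ and $n_\lambda-2$, the space $W(\lambda)[n]$ is, respectively,
\[
  \bS_{(n)},\qquad (\g\otimes\bS_{(n)})\oplus\bS_{(n-1,1)},\qquad (L^2\otimes\bS_{(n)})\oplus\big((\g\oplus\C)\otimes\bS_{(n-1,1)}\big)\oplus\bS_{(n-2,2)},
\]
with all Schur functors evaluated on $E$.
\end{example}

\begin{theorem}\label{thm:limit}
The maps $\eps$ induce an isomorphism of $(\g\otimes A)$-modules
\[
  \varinjlim_\lambda W(\lambda)\cong L\otimes R .
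\]
The action on this limit extends to the universal central extension of the Lie algebra $\g\otimes\C[t^{\pm1},y_1,\dots,y_{d-1}]$, and the central element $dt/t$ acts by $1$.
\end{theorem}

\begin{proof}
The first statement follows from Proposition~\ref{prop:bounded} and the action of the Weyl group, since $\xi$, $j$ and $s$ are arbitrary. Formula \eqref{eq:slice} extends to a homomorphism $\gamma:\C[t^{\pm1},y]\to R((t))$. The level one central extension of $\g\otimes R((t))$ acts on $L\otimes R$. We let $x(a)$ act as $x(\gamma(a))$. The center of the universal central extension consists of the one-forms modulo exact forms, and we let the class of $\omega$ act by multiplication by $\Res_{t=0}\gamma(\omega)\in R$.
\end{proof}

We turn to singular points.

\begin{theorem}\label{thm:cones}
Let $B=A/I$ for any homogeneous ideal $I\subseteq\fm$, and let $j\ge0$. For all but finitely many $\lambda\in P^+$, the map
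\[
  \ev:W_B(\lambda)[n_\lambda-j]\to\cJ_B(\lambda)[n_\lambda-j]
\]
is an isomorphism.
\end{theorem}

\begin{proof}
Fix one of the finitely many dominant $\xi$ with $\delta=j-n_\xi\ge0$. The velocity gives a $G$-invariant morphism $\cC_B\to\Proj A$. The equivariant maps to $D(\lambda)$ of weight $\xi$ and defect $\delta$, defined over open subsets of $\Proj A$, form a sheaf $\cF_B^\lambda$ whose space of global sections is $\cJ_B(\lambda)_{\xi,\delta}$. Let $\fa\subseteq R$ be the ideal generated by the coefficients of the images of the elements of $I$ under \eqref{eq:slice}. Over the chart $t\ne0$ we have $\cC_B\cong G\times\Spec R/\fa$. So the sections of $\cF_B^\lambda$ on this chart are $(D(\lambda)\otimes R/\fa)_{\xi,\delta}$. In particular, $\cF_B^\lambda$ is coherent, and there is an exact sequence
\[
  0\to\cK^\lambda\to\cF_A^\lambda\to\cF_B^\lambda\to0 .
\]
The map $\ev$ sends $K(\lambda)=\big((\g\otimes I)W(\lambda)\big)_{\xi,\delta}$ into $H^0(\cK^\lambda)$.

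We claim that $L\otimes\fa\subseteq(\g\otimes I)(L\otimes R)$. Let $v\in L$, and let $b\in I$ be homogeneous of degree $k$, with image $\sum_{n\ge0}b_nt^{k+n}$ in $R[[t]]$. After multiplying $b$ by a power of $t$, we may assume that $h_1(t^m)v=0$ for $m\ge k$. Then
\[
  h_1(b)\big(h_1(t^{-k-n})v\otimes1\big)=2(k+n)\,v\otimes b_n,
\]
and the claim follows. By the claim and Theorem~\ref{thm:limit}, the sections $\ev K(\mu)$ generate $\cK^\mu$ over the chart $t\ne0$ for all large $\mu$. The same argument applies to the other $d-1$ standard charts. Fix $\mu$ such that these sections generate $\cK^\mu$ everywhere and such that Corollary~\ref{cor:demazure} applies.

Let $\lambda$ be large and put $m=n_\lambda-n_\mu$. For $a\in A_m$, multiplication by the function $a(\dot\gamma)$ takes equivariant maps with values in $D(\mu)$ to equivariant maps with values in $D(\lambda)$. By Corollary~\ref{cor:demazure}, this identifies $\cF_A^\mu(m)$ with $\cF_A^\lambda$ and $\cK^\mu(m)$ with $\cK^\lambda$. We have $\gamma_*\zeta(a)=\pm a(\dot\gamma)v_\mu$, so under $\ev$ this multiplication corresponds, up to sign, to the homomorphism $W(\mu)\to W(\lambda)$ defined by $\zeta(a)$. Therefore
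\[
  A_m\cdot\ev K(\mu)\subseteq\ev K(\lambda)\subseteq H^0\big(\cK^\mu(m)\big).
\]
By Serre's vanishing theorem, the two outer spaces are equal and $H^1(\cK^\mu(m))=0$ once $m$ is large. Theorem~\ref{thm:main} now gives
\[
  W_B(\lambda)_{\xi,\delta}=W(\lambda)_{\xi,\delta}/K(\lambda)\cong H^0(\cF_A^\lambda)/H^0(\cK^\lambda)=\cJ_B(\lambda)_{\xi,\delta}.\qedhere
\]
\end{proof}

\begin{example}[The double line]
Let $B=\C[t,y]/(y^2)$. Only the chart $t\ne0$ is needed, and $R/\fa$ is the quotient of $\C[c_0,c_1,\dots]$ by the coefficients of $(\sum c_kt^k)^2$. The Hilbert series of this ring is computed in \cite{FS94}. We obtain the coefficientwise limit
\[
  \lim_{|\lambda|\to\infty}\sum_{j\ge0}q^j\ch W_B(\lambda)[n_\lambda-j]=\Big(\sum_{k\ge0}q^k\ch L^k\Big)\sum_{k\ge0}\frac{q^{k(k-1)}}{(1-q)\cdots(1-q^k)} .
\]
The last factor is the sum of the two Rogers--Ramanujan series.
\end{example}

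Finally, we state the consequence for equivariant map algebras. It includes all twisted multiloop algebras of simply laced type.

\begin{corollary}
Suppose that a finite abelian group $\Gamma$ acts on $\g$, and acts freely on an affine scheme $X$ of finite type. Let $W$ be the local Weyl module of the equivariant map algebra that is supported on the orbit of a point $x$ and has highest weight $\lambda$ there. Then $W$ has Loewy length at most $n_\lambda+1$. If $X$ is smooth of dimension $d\ge1$ at $x$, then equality holds, and for $|\lambda|\ge c(j+1)^2$ the last $j+1$ radical layers of $W$ are given by Theorem~\ref{thm:main}\eqref{item:char}.
\end{corollary}

\begin{proof}
Combine Remark~\ref{rem:ema}, Corollary~\ref{cor:positive} and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
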